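\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Short Proof for the Information Rates of Multi-Component Unipolar OFDM in Gaussian Optical Intensity Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider multi-component unipolar orthogonal frequency division multiplexing (OFDM) over the Gaussian optical intensity channel with an average power constraint. Zhou and Zhang determined the information rates of the frequency-multiplexed and code-multiplexed schemes with Gaussian codebooks and nearest neighbor decoding. They showed that both come within 0.07 bits of capacity at high signal-to-noise ratio (SNR). We give one short proof for both schemes. It rests on a permutation of the time samples that negates one component and fixes all later ones. Given this symmetry, the rate of a component depends only on its share of the dimensions and its share of the power. We also show that logarithmically many components suffice and that no power allocation improves the limiting gap.
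\end{abstract}

\section{Introduction}

\subsection{Background, Related Work, and Motivation}

An optical link with intensity modulation accepts only nonnegative inputs, while an OFDM waveform takes both signs. Asymmetrically clipped OFDM (ACO-OFDM) \cite{AL06} and Flip-OFDM \cite{FHV12} send the positive part of a waveform in which every sample also appears negated. This costs half of the degrees of freedom. Almost all of them can be recovered by superposing $L$ clipped components and decoding them in turn. The components may be ACO-OFDM signals on disjoint subcarrier sets \cite{EL14,W15,ITH15}, a scheme called FDM-UOFDM in \cite{ZZ18}. They may also be repeated Flip-OFDM signals, as in enhanced unipolar OFDM (eU-OFDM) \cite{TVH15}.

The main result of Zhou and Zhang \cite[Theorems 5 and 6, Corollary 2]{ZZ18} is a formula for the information rates of these two schemes, and the consequence that they approach the high-SNR capacity to within 0.07 bits. Their proof, the only one we know, treats the schemes separately. For each, it converts symbol variances into optical powers, follows the interference between components, and reduces to the equivalent channels of an earlier theorem on single-component schemes. The eU-OFDM also needs a spreading gain and a rate loss factor. The two calculations then turn out to give the same expression.

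The role of antisymmetry is well known. The single-component rate was derived in \cite{Li07}, and Liu \emph{et al.} \cite{LZHZ22} study that case through sums and differences of paired time samples. In the eU-OFDM, subtracting paired blocks removes the later components by design \cite{TVH15}. Bai and Hranilovic \cite{BH21} build a layered scheme by imposing antisymmetry directly in the time domain. A common description of several frequency-multiplexed schemes appears in \cite{ZCA20}. Our aim is to isolate a form of this symmetry that yields the whole result of \cite{ZZ18} at once.

\subsection{Summary of Contributions}

\begin{itemize}
\item We obtain both rate formulas from one lemma (Lemma 1 and Theorem 1). One orthogonality relation removes the clipping noise and all later components together, and one dimension count gives the SNR. No clipping noise spectrum, spreading gain, or prior single-component result is needed. The only scheme-specific work is to list the waveforms and name a permutation.
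\item We prove the 0.07-bit bound with an explicit finite number of components (Corollary 1). The power allocation used there is that of \cite{ZZ18}.
\item As by-products, we show that the limiting gap is exact (Corollary 2) and identify it as the entropy difference between a Laplace and a Gaussian variable.
\end{itemize}

\subsection{Organization and Notation}

Sec. II describes the channel and the transceiver. Sec. III contains the proof. Sec. IV gives complements that the proof does not use, and Sec. V concludes.

For a real vector $\mathbf x$, the absolute value $|\mathbf x|$ and the positive part $\mathbf x^+=\frac12(\mathbf x+|\mathbf x|)$ are taken entrywise. We write $\mathbf I_n$ for the identity matrix, $\otimes$ for the Kronecker product, and $N$ for the number of subcarriers. Logarithms are natural unless a base is shown. A maximum over $\lambda$ is taken over all $\lambda_1,\dots,\lambda_L\ge0$ with $\sum_l\lambda_l\le1$.

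\section{Preliminaries}

The channel is
\begin{equation}
r_n=s_n+z_n,\qquad s_n\ge0,\qquad \mathrm E[s_n]\le\mathcal E,
\end{equation}
where the $z_n$ are independent and identically distributed (i.i.d.) $\mathcal N(0,\sigma_z^2)$. The optical SNR is $\rho=\mathcal E/\sigma_z$.

Transmission takes place in frames of $M$ samples. Component $l$ has $d_l$ orthonormal real waveforms, which are the columns of an $M\times d_l$ matrix $\mathbf A_l$. A transmitted frame is
\begin{equation}
\mathbf s=\sum_{l=1}^L\mathbf x_l^+,\qquad \mathbf x_l=\mathbf A_l\mathbf u_l .
\end{equation}
The codebooks and the receiver are those of \cite{ZZ18}, written in real coordinates.
\begin{itemize}
\item Each component has its own message and its own random codebook with i.i.d. $\mathcal N(0,P_l)$ entries. A codeword supplies $\mathbf u_l$ for many successive frames. An i.i.d. complex Gaussian (ICG) codebook has this form once real and imaginary parts are listed separately.
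\item The receiver decodes $l=1,\dots,L$ in order. At stage $l$ it regenerates $\hat{\mathbf x}_1,\dots,\hat{\mathbf x}_{l-1}$ from its earlier decisions and computes
\begin{equation}
\label{rx}
\mathbf y_l=\mathbf A_l^{\mathrm T}\Big(\mathbf r-\sum_{m<l}\hat{\mathbf x}_m^+\Big).
\end{equation}
It selects the codeword minimizing the sum over frames of $\|\mathbf y_l-\frac12\mathbf u_l\|^2$.
\end{itemize}
The \emph{information rate} is the supremum of the total rates per channel use, over all admissible powers $P_l$, at which the error probability vanishes as the number of frames grows. As in \cite{ZZ18}, error probability and power are averaged over the codebook ensemble.\footnote{The same rates are achievable under a per-codeword constraint. The frames are i.i.d. under the ensemble, so the time-averaged intensity converges to its mean. It suffices to reduce the powers slightly and to send zeros whenever the budget would be exceeded.}

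We use two classical results, both of which are also used in \cite{ZZ18}. The first is the coding theorem for the real additive white Gaussian noise (AWGN) channel \cite{Shannon49,Lapidoth96}. With an i.i.d. Gaussian codebook, nearest neighbor decoding, and SNR $\gamma$, the ensemble-average error probability vanishes at rates below $\frac12\log(1+\gamma)$ and does not vanish at rates above it.

The second is the benchmark \cite{HK04,LMW09}. The capacity of the optical intensity channel satisfies
\begin{equation}
\label{cap}
\mathcal C(\rho)=\frac12\log\frac{e\rho^2}{2\pi}+o(1),\qquad\rho\to\infty .
\end{equation}
The 0.07-bit bound needs only the upper bound in (\ref{cap}), of which Appendix A gives a short proof.

\section{Multi-Component Schemes}

We first compute the rate of any transceiver of Sec. II that has two symmetry properties. We then check them for the FDM-UOFDM and the eU-OFDM.

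\emph{Lemma 1}: Suppose that for every $l$,
\begin{itemize}
\item[(a)] all rows of $\mathbf A_l$ have the same norm;
\item[(b)] some permutation matrix $\mathbf T_l$ satisfies $\mathbf T_l\mathbf A_l=-\mathbf A_l$ and $\mathbf T_l\mathbf A_m=\mathbf A_m$ for all $m>l$.
\end{itemize}
Then, with $\delta_l=d_l/M$, the information rate is
\begin{equation}
\label{general}
\max_\lambda\sum_{l=1}^L\frac{\delta_l}{2}\log\left(1+\frac{\pi\lambda_l^2\rho^2}{2\delta_l}\right).
\end{equation}

\begin{IEEEproof}
Suppose that stage $l$ is given the true $\mathbf x_1,\dots,\mathbf x_{l-1}$. After subtraction it sees $\frac12\mathbf x_l+\mathbf w+\mathbf z$, where
\[
\mathbf w=\tfrac12|\mathbf x_l|+\sum_{m>l}\mathbf x_m^+ .
\]
Permutations commute with entrywise operations, so (b) gives $\mathbf T_l\mathbf w=\mathbf w$. Hence $\mathbf A_l^{\mathrm T}\mathbf w=(\mathbf T_l\mathbf A_l)^{\mathrm T}\mathbf T_l\mathbf w=-\mathbf A_l^{\mathrm T}\mathbf w$. This vector is therefore zero, and
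\begin{equation}
\label{awgn}
\mathbf y_l=\tfrac12\mathbf u_l+\mathbf A_l^{\mathrm T}\mathbf z .
\end{equation}
This is an AWGN channel with SNR $P_l/(4\sigma_z^2)$, used $\delta_l$ times per sample.

The squared entries of $\mathbf A_l$ sum to $d_l$, so by (a) every row has squared norm $\delta_l$. Each sample of $\mathbf x_l$ is thus $\mathcal N(0,\delta_lP_l)$, and its positive part has mean $\sqrt{\delta_lP_l/(2\pi)}$. Call this mean $\lambda_l\mathcal E$. The power constraint becomes $\sum_l\lambda_l\le1$, and the SNR becomes $\pi\lambda_l^2\rho^2/(2\delta_l)$.

Finally, by considering the first wrong stage, we see that the actual receiver errs exactly when some stage errs with the true earlier components supplied. (This argument is standard; see, e.g., \cite{RU96}.) Its error probability therefore vanishes if and only if that of each channel (\ref{awgn}) does. The AWGN coding theorem gives (\ref{general}).
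\end{IEEEproof}

\emph{Theorem 1} (\cite[Theorems 5 and 6]{ZZ18}): Let
\begin{equation}
\label{RL}
\mathcal R_L(\rho)=\max_\lambda\sum_{l=1}^L\frac1{2^{l+1}}\log\left(1+2^{l-1}\pi\lambda_l^2\rho^2\right).
\end{equation}
Consider $L$ components with ICG codebooks and nearest neighbor decoding. The information rate of the FDM-UOFDM is $\mathcal R_L(\rho)$ for every $N$ divisible by $2^{L+1}$. The information rate of the eU-OFDM tends to $\mathcal R_L(\rho)$ as $N\to\infty$.

\begin{IEEEproof}
For a set $\mathcal K$ of integers in $(0,N/2)$, let $\mathbf B_{\mathcal K}$ have the orthonormal columns
\[
\sqrt{\tfrac2N}\cos\tfrac{2\pi kn}{N},\quad-\sqrt{\tfrac2N}\sin\tfrac{2\pi kn}{N},\qquad k\in\mathcal K,
\]
with rows indexed by $0\le n<N$. Up to a factor $\sqrt2$, $\mathbf B_{\mathcal K}$ is the OFDM modulator with Hermitian symmetry on the subcarriers $\mathcal K$, and $\mathbf B_{\mathcal K}^{\mathrm T}$ is its demodulator. Its rows have equal norms because $\cos^2+\sin^2=1$. This gives (a) for both schemes below.

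In the FDM-UOFDM, $M=N$ and $\mathbf A_l=\mathbf B_{\mathcal K_l}$, where $\mathcal K_l$ consists of the $N/2^{l+1}$ odd multiples of $2^{l-1}$ in $(0,N/2)$. Thus $\delta_l=2^{-l}$. Let $\mathbf T_l$ be the cyclic shift by $N/2^l$ samples. It changes the phase of subcarrier $k$ by $2\pi k/2^l$. This is an odd multiple of $\pi$ for $k\in\mathcal K_l$, and a multiple of $2\pi$ for $k\in\mathcal K_m$ with $m>l$. So (b) holds.

In the eU-OFDM, a frame has $2^L$ blocks of $N$ samples, and component $l$ divides it into groups of $2^l$ consecutive blocks. Each group carries one OFDM symbol, which is repeated in the first half of the group and repeated with the opposite sign in the second half. That is,
\[
\mathbf A_l=\mathbf I_{2^{L-l}}\otimes\mathbf h_l\otimes\mathbf B_{\{1,\dots,N/2-1\}},
\]
where $\mathbf h_l$ has $2^{l-1}$ entries $2^{-l/2}$ followed by $2^{l-1}$ entries $-2^{-l/2}$. Clipping gives the repeated Flip-OFDM blocks, and $\mathbf A_l^{\mathrm T}$ is the usual receiver, which adds the repetitions, subtracts the halves, and demodulates. Here $\delta_l=2^{-l}(1-2/N)$. Let $\mathbf T_l$ exchange the two halves of every group of component $l$. This negates $\mathbf A_l$. For $m>l$, such a group lies within one half of a group of component $m$, where all blocks are equal. So (b) holds.

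Substituting $\delta_l=2^{-l}$ in (\ref{general}) gives (\ref{RL}). For the eU-OFDM the substitution gives $\theta\,\mathcal R_L(\rho/\sqrt\theta)$ with $\theta=1-2/N$, which tends to $\mathcal R_L(\rho)$ by continuity.
\end{IEEEproof}

\emph{Note}: The sum in (\ref{RL}) increases in each $\lambda_l$, so the constraint may be written $\sum_l\lambda_l=1$, as in \cite{ZZ18}.

\emph{Corollary 1}: For every $\rho>0$ and every $L\ge\log_2(\pi\rho^2/4)$, and hence also in the limit $L\to\infty$,
\begin{equation}
\label{lower}
\mathcal R_L(\rho)\ge\frac12\log\frac{\pi\rho^2}{8}.
\end{equation}
With such $L$, as $\rho\to\infty$,
\begin{equation}
\label{gap}
\mathcal C(\rho)-\mathcal R_L(\rho)\le\frac12\log\frac{4e}{\pi^2}+o(1),
\end{equation}
and $\frac12\log_2(4e/\pi^2)=0.0698\ldots<0.07$ bits.

\begin{IEEEproof}
Take $\lambda_l=2^{-l}$. The $l$-th term of (\ref{RL}) is then at least $t_l=2^{-l-1}\log(2^{-l-1}\pi\rho^2)$, and the assumption on $L$ makes $t_l\le0$ for $l>L$. Since $\sum_{l\ge1}2^{-l}=1$ and $\sum_{l\ge1}l2^{-l}=2$,
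\[
\mathcal R_L(\rho)\ge\sum_{l=1}^\infty t_l=\frac12\log(\pi\rho^2)-\frac32\log2 .
\]
This is (\ref{lower}), and subtracting it from (\ref{cap}) gives (\ref{gap}).
\end{IEEEproof}

The limiting form of (\ref{lower}) is \cite[Corollary 2]{ZZ18}, and (\ref{gap}) is the 0.07-bit statement of that paper. The proof of its main result is now complete.

\section{Discussions}

\subsection{Tightness of the Gap}

\emph{Corollary 2}: For all $L$ and $\rho>0$,
\begin{equation}
\label{upper}
\mathcal R_L(\rho)\le\log\left(\sqrt{\frac\pi8}\,\rho+\frac{1+\sqrt2}{2}\right).
\end{equation}
Consequently, (\ref{gap}) holds with equality.

\begin{IEEEproof}
Put $a=\rho\sqrt{\pi/2}$ and $\delta_l=2^{-l}$ for all $l\ge1$, and set $\lambda_l=0$ for $l>L$. Because $1+x^2\le(1+x)^2$ for $x\ge0$, the sum in (\ref{RL}) is at most
\[
\sum_{l\ge1}\delta_l\log\frac{\sqrt{\delta_l}+a\lambda_l}{\delta_l}+\frac12\sum_{l\ge1}\delta_l\log\delta_l .
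\]
By Jensen's inequality and $\sum_l\sqrt{\delta_l}=1+\sqrt2$, the first sum is at most $\log(1+\sqrt2+a)$. The second term equals $-\log2$. This proves (\ref{upper}), whose right side exceeds that of (\ref{lower}) by $o(1)$. Now apply (\ref{cap}).
\end{IEEEproof}

\subsection{Origin of the Gap}

The following observation interprets both the allocation $\lambda_l=2^{-l}$ and the constant. At high SNR, i.i.d. exponential inputs of mean $\mathcal E$ approach capacity \cite{LMW09}. Two such inputs can be written as
\[
(s,s')=\big(x^++w,\ (-x)^++w\big),
\]
where $x=s-s'$ and $w=\min(s,s')$. By the memoryless property, $x$ and $w$ are independent, $x$ is Laplace, and $w$ is exponential with mean $\mathcal E/2$. The same splitting applies again to the variables $w$.

The exponential input is thus itself a multi-component signal whose power halves from each component to the next. Its components are Laplace, whereas those of OFDM are Gaussian. For a given $\mathrm E|x|=\mu$, the two differential entropies are $\log(2e\mu)$ and $\frac12\log(\pi^2e\mu^2)$. Their difference is $\frac12\log(4e/\pi^2)$, the constant in (\ref{gap}).

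\subsection{Single- and Double-Component Schemes}

The ACO-OFDM and the Flip-OFDM are the case $L=1$ of Theorem 1. Lemma 1 also covers the other schemes in \cite[Theorems 2 and 4]{ZZ18}, where their definitions can be found.
\begin{itemize}
\item For the PM-OFDM, $\mathbf T_1$ exchanges the four blocks in pairs.
\item For the ASCO-OFDM, $\mathbf T_1$ shifts each of the two blocks cyclically by $N/2$, and $\mathbf T_2$ exchanges the blocks.
\item For the PAM-DMT, which uses only sines, $\mathbf T_1$ is the reversal $n\mapsto-n \bmod N$.
\item For the HACO-OFDM, $\mathbf T_1$ is the cyclic shift by $N/2$, and $\mathbf T_2$ is the reversal.
\end{itemize}
In the sine components, two rows (PAM-DMT) or four rows (HACO-OFDM) are zero and the others have equal norms. This changes the sample variance in the proof of Lemma 1 only by a factor $1+O(1/N)$. In every case $\delta_l\to2^{-l}$ as $N\to\infty$. The limiting rates are therefore $\mathcal R_1(\rho)$ for the single-component schemes and $\mathcal R_2(\rho)$ for the double-component ones.

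\section{Concluding Remarks}

The FDM-UOFDM and the eU-OFDM have the same information rate because they have the same permutation symmetry and, asymptotically, the same shares of dimension. Any other waveforms satisfying (a) and (b) with $\delta_l=2^{-l}$ achieve that rate too.

Our upper bounds on the rate concern the receiver (\ref{rx}). A receiver that also exploits $|\mathbf x_l|$ can do better, as shown for $L=1$ in \cite{LZHZ22}. We have not treated the DC-biased schemes of \cite[Theorems 1 and 3]{ZZ18}, which involve peak clipping and are separate from the result proved here.

\appendices
\section{The Upper Bound on Capacity}

For completeness we prove the upper bound in (\ref{cap}) by comparing the output with a test density, the method used in \cite{LMW09}. Let $q^2=\mathrm E[z^+]=\sigma_z/\sqrt{2\pi}$ and $p^2=\mathcal E+q^2$, with $p,q>0$. Since $s\ge0$, the output satisfies $\mathrm E[r^+]\le p^2$ and $\mathrm E[(-r)^+]\le q^2$. The function
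\[
g(r)=\frac1{(p+q)^2}\exp\left(-\frac{r^+}{p(p+q)}-\frac{(-r)^+}{q(p+q)}\right)
\]
is a probability density. Hence the differential entropy of the output obeys
\[
h(r)\le-\mathrm E[\log g(r)]\le2\log(p+q)+1 .
\]
Subtracting $h(z)=\frac12\log(2\pi e\sigma_z^2)$ gives
\[
\mathcal C(\rho)\le\frac12\log\frac{e(p+q)^4}{2\pi\sigma_z^2}=\frac12\log\frac{e\rho^2}{2\pi}+o(1).
\]

\end{document}
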